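\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\title{A trace identity \\ and approximate critical metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Let $(M,L)$ be a polarized algebraic manifold such that $c_1(L)_{\mathbb R}$
contains a K\"ahler metric $\omega_0$ of constant scalar curvature. A Hermitian
metric for $L$ is {\it critical\/} at level $m$, in the sense of Zhang
\cite{Zh}, if the Bergman function of $L^m$ is constant. Donaldson \cite{D1}
corrected $\omega_0$ by a power series in $1/m$ so that this condition holds to
any order, provided that $(M,L)$ has discrete automorphism group. Mabuchi
\cite{M1} replaced discreteness by the vanishing of an obstruction to asymptotic
Chow-semistability. The difficulty is that the linearized equation then has a
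cokernel, and the error at every step must be shown to have no component in it.

This note gives a short proof of Mabuchi's theorem (Theorem C below). The
cokernel is removed by one exact identity, (3.3), obtained by summing the
Leibniz rule over a unitary basis. The identity holds for every positively
curved metric. Consequently the proof needs no invariant metrics, weight
decompositions, Fubini--Study metrics, equivariant cohomology or Riemann--Roch
formula. It consists of the Lemma in Section 3 and the induction in Section 4.
We also recover the other two theorems of \cite{M1}, but do not use them.
The induction scheme is Donaldson's, and trace formulas of this kind are known
(cf.\ \cite{Tu}, \cite{D2}); Section 5 discusses what is borrowed.

\section{Statement of results}

Let $L$ be an ample line bundle on a connected projective manifold $M$ of
dimension $n$. We take $m$ so large that $L^m$ is very ample, and write
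$$
q:=1/m,\quad V_m:=H^0(M,\mathcal O(L^m))^*,\quad N_m+1:=\dim V_m,\quad
v:=c_1(L)^n[M].
$$
Let $G$ be the maximal connected linear algebraic subgroup of
$\operatorname{Aut}^0(M)$, and $Z$ the maximal algebraic torus in its center.
Their Lie algebras are denoted by $\mathfrak g$ and $\mathfrak z$.

A {\it lift\/} of a holomorphic vector field $X$ is a $\mathbb C$-linear
endomorphism $\xi$ of the sheaf $\mathcal O(L)$ such that
$\xi(f\sigma)=(Xf)\sigma+f\,\xi\sigma$. A lift exists exactly when
$X\in\mathfrak g$ (cf.\ \cite{Fj}, \cite{Ko}), and it is unique up to an
additive constant. If $e$ is a local holomorphic frame for $L$ and $\xi e=be$,
then $\xi$ acts on $\mathcal O(L^m)$ by
$$
\xi(fe^m)\;=\;(Xf+mbf)\,e^m,
\leqno{(2.1)}
$$
and this action respects commutators. On the total space of $L^m$, with fiber
coordinate $w$, it corresponds to the vector field
$X-mbw\,\partial/\partial w$. Let $\tr_m\xi$ be the trace of $\xi$ on
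$V_m^*$, and put
$$
\mu_m(\xi):=\frac{\tr_m\xi}{m(N_m+1)}.
$$
Since $\mu_m(\xi+c)=\mu_m(\xi)+c$ for constants $c$, each $X\in\mathfrak z$ has
exactly one lift which is traceless on $V_m^*$, namely
$$
\rho_m(X)\;:=\;\xi-\mu_m(\xi).
$$
This is the lift induced by $\operatorname{SL}(V_m)$, as in \cite{M1}, (2.2).
Given a sequence of integers
$$
m(1)<m(2)<m(3)<\cdots,
\leqno{(2.2)}
$$
the {\it isotropy actions for $(M,L)$ are stable\/} if, for some $k_0$,
$$
\rho_{m(k)}=\rho_{m(k_0)}\quad\text{on $\mathfrak z$, whenever $k\geq k_0$.}
\leqno{(2.3)}
$$

Let $\hat M_m$ be the Chow form of the Kodaira image
$M_m\subset\mathbb P(V_m)$. Recall that $M_m$ is {\it Chow-semistable\/} if the
closure of $\operatorname{SL}(V_m)\cdot\hat M_m$ does not contain $0$. The
obstruction considered in \cite{M1} is
$$
\mathcal C\{c_1^{n+1};L^m\}(X):=\frac{\sqrt{-1}}{2\pi}(n+1)
\int_M\lambda^{-1}(X\lambda)\,c_1(L^m;\lambda)^n,\qquad X\in\mathfrak z.
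$$
Here $\lambda$ is a positively curved Hermitian metric for $L^m$, regarded as
a function on the total space, and $X$ acts on it through $\rho_m$. The value
does not depend on $\lambda$; see (3.5). The next three theorems are due to
Mabuchi, and we keep his lettering.

\medskip
{\bf Theorem A.} \; {\em If $M_{m(k)}$ is Chow-semistable for all large $k$,
then $\mathcal C\{c_1^{n+1};L^{m(k)}\}=0$ for all large $k$, and $(2.3)$
holds.}

\medskip
{\bf Theorem B.} \; {\em If $\rho_m$ is the same for $n+2$ distinct and
sufficiently large values of $m$, then $\mathcal C\{c_1^{n+1};L^m\}=0$ for each
of these values.}

\medskip
Let $h$ be a Hermitian metric for $L$ with $\omega=c_1(L;h)>0$. Choose a basis
$\sigma_0,\dots,\sigma_{N_m}$ of $V_m^*$ which is unitary for
$(\sigma,\sigma')_h:=\int_M\langle\sigma,\sigma'\rangle_h\,\omega^n$, and set
$$
K(q,h):=\frac{n!}{m^n}\sum_{i=0}^{N_m}\|\sigma_i\|_h^2,\qquad
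C_q:=\frac{n!\,(N_m+1)}{m^n\,v}.
$$
Thus $C_q$ is the mean value of $K(q,h)$ with respect to $\omega^n$. From now
on, $O(q^r)$ stands for a term whose $C^j(M)$-norm, for every $j$, is at most
$A_jq^r$ for all large $m$, with $A_j$ independent of $m$.

\medskip
{\bf Theorem C.} \; {\em Let $\omega_0=c_1(L;h_0)$ be a K\"ahler metric of
constant scalar curvature, and assume $(2.3)$ for some sequence $(2.2)$. Then
there are $\varphi_1,\varphi_2,\ldots\in C^\infty(M,\mathbb R)$, independent of
$q$, such that the metrics $h(\ell):=h_0\exp(-\sum_{i=1}^{\ell}q^i\varphi_i)$
satisfy
$$
K(q,h(\ell))-C_q\;=\;O(q^{\ell+2}),\qquad \ell=0,1,2,\dots.
$$}

\noindent
The estimate is obtained for all large $m$, and not only for $m=m(k)$. The
finitely many other $m$ at which $c_1(L;h(\ell))$ is positive can be included
by enlarging the constants.

\medskip
As in \cite{D1} and \cite{M1}, the analytic input is the expansion of Tian,
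Catlin, Zelditch \cite{Ze} and Lu \cite{Lu}. For every $r$,
$$
K(q,h)\;=\;1+a_1(\omega)q+\dots+a_r(\omega)q^r+O(q^{r+1}).
\leqno{(2.4)}
$$
Each $a_i(\omega)$ is a universal polynomial in the curvature of $\omega$ and
its covariant derivatives, and $a_1(\omega)=s(\omega)/2$ for the scalar
curvature $s(\omega)$. The remainder is uniform as $\omega$ runs over a
$C^\infty$-compact set of K\"ahler metrics in $c_1(L)_{\mathbb R}$ (see
\cite{D1}, Proposition 6, or \cite{DLM}).

\section{The obstruction as an integral}

Fix a lift $\xi$ of $X\in\mathfrak g$. In the notation of (2.1), put
$$
\theta_h\;:=\;b-X\log\|e\|_h^2 .
$$
Replacing $e$ by $fe$ adds $Xf/f$ to both $b$ and $X\log\|e\|^2_h$, so
$\theta_h$ is a smooth complex-valued function on all of $M$. Clearly
$$
\theta_{h\exp(-\varphi)}\;=\;\theta_h+X\varphi .
\leqno{(3.1)}
$$

\medskip
{\bf Lemma.} \; {\em The limit $\mu_\infty(\xi):=\lim_{m\to\infty}\mu_m(\xi)$
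exists. For every $h$ with $\omega=c_1(L;h)>0$ and every $m$, we have
$$
\int_M\theta_h\,\omega^n\;=\;v\,\mu_\infty(\xi),
\leqno{(3.2)}
$$
$$
\int_M(\theta_h+qX)\{K(q,h)-C_q\}\,\omega^n
\;=\;v\,C_q\,\{\mu_m(\xi)-\mu_\infty(\xi)\},
\leqno{(3.3)}
$$
where $(\theta_h+qX)f$ means $\theta_hf+q\,Xf$.}

\medskip
{\rm Proof}: For a holomorphic section $\sigma=fe^m$, we have
$\|\sigma\|_h^2=f\bar f\,\|e\|_h^{2m}$ and $X\bar f=0$. Hence (2.1) gives
$$
\langle\xi\sigma,\sigma\rangle_h\;=\;(m\theta_h+X)\,\|\sigma\|_h^2 .
$$
Sum this over the unitary basis and integrate. The left-hand side becomes
$\tr_m\xi$, and multiplication by $n!/m^{n+1}$ yields
$$
v\,C_q\,\mu_m(\xi)\;=\;\int_M(\theta_h+qX)K(q,h)\,\omega^n .
\leqno{(3.4)}
$$
Keep $h$ fixed and let $m\to\infty$. By (2.4), $K(q,h)\to1$ in $C^1(M)$ and
$C_q\to 1$, so the limit exists and (3.2) holds. Subtracting $C_q$ times (3.2)
from (3.4), we get (3.3).
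\qed

\medskip
The rest of this section is not needed for Theorem C. For $\lambda=h^m$ and
$\xi=\rho_m(X)$, we have $\lambda^{-1}(X\lambda)=-m\theta_h$. Therefore, by
(3.2),
$$
\mathcal C\{c_1^{n+1};L^m\}(X)\;=\;
-\frac{\sqrt{-1}}{2\pi}\,(n+1)\,m^{n+1}\,v\,\mu_\infty(\rho_m(X)).
\leqno{(3.5)}
$$
We quote two standard algebraic facts.

\smallskip
(a) If a one-parameter subgroup of $\operatorname{SL}(V)$ preserves an
$n$-dimensional subvariety of $\mathbb P(V)$, then its total weight on the
degree $r$ part of the homogeneous coordinate ring is
$\pm a\,r^{n+1}/(n+1)!+O(r^n)$, where $a$ is its weight on the Chow form
(\cite{Mu}, Proposition 2.11).

\smallskip
(b) For a $\mathbb C^*$-action on $(M,L)$, the total weight on $V_m^*$ is, for
large $m$, a polynomial in $m$ of degree at most $n+1$ (\cite{BHJ}, Theorem
3.1).

\medskip
{\rm Proof of Theorem A}: Suppose that $M_m$ is Chow-semistable. The space
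$\mathfrak z$ is spanned by elements $X$ for which $\xi:=\rho_m(X)$ generates a
one-parameter subgroup of $\operatorname{SL}(V_m)$. Such a subgroup multiplies
$\hat M_m$ by a character $t^a$, and semistability forces $a=0$. For large $r$,
the degree $r$ part of the coordinate ring of $M_m$ is $V_{mr}^*$. So (a) gives
$\tr_{mr}\xi=O(r^n)$, and hence $\mu_\infty(\xi)=0$. By linearity,
$\mu_\infty\circ\rho_m=0$ on $\mathfrak z$, and (3.5) vanishes. Moreover
$\rho_m(X)$ is then the unique lift of $X$ annihilated by $\mu_\infty$. This
description does not involve $m$, which proves (2.3).
\qed

\medskip
{\rm Proof of Theorem B}: The lifts of elements of $\mathfrak z$ form a vector
space spanned by finitely many generators of $\mathbb C^*$-actions on $(M,L)$.
By (b), there is an integer $m_*$ such that, for all these lifts $\xi$, the
function $\tr_m\xi$ of $m\geq m_*$ is a polynomial of degree at most $n+1$. If
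$\xi=\rho_m(X)$ for $n+2$ values $m\geq m_*$, the polynomial has $n+2$ roots and
is zero. Then $\mu_\infty(\xi)=0$, and (3.5) applies.
\qed

\section{Proof of Theorem C}

Write $\omega_0=(\sqrt{-1}/2\pi)\sum g_{\alpha\bar\beta}\,dz^\alpha\wedge
d\bar z^\beta$ and $\operatorname{grad}\eta:=\sum g^{\bar\beta\alpha}
\eta_{\bar\beta}\,\partial/\partial z^\alpha$. Since $s(\omega_0)$ is constant,
we have the following classical facts.

\smallskip
(i) The derivative at $\varphi=0$ of
$\varphi\mapsto s(\omega_0+(\sqrt{-1}/2\pi)\partial\bar\partial\varphi)$ is
$-D_0$, where $D_0:=(\bar\partial\operatorname{grad})^*
(\bar\partial\operatorname{grad})$ is the Lichnerowicz operator. It is real,
self-adjoint and elliptic (cf.\ \cite{Sz}, Chapter 4). Thus, on
$C^\infty(M,\mathbb R)$, its image is $(\Ker D_0)^\perp$, and $\Ker D_0$
consists of the functions with holomorphic gradient.

\smallskip
(ii) The group $G$ is reductive (Matsushima--Lichnerowicz; see \cite{Li},
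\cite{Ko}). In particular,
$\mathfrak g=\mathfrak z\oplus[\mathfrak g,\mathfrak g]$.

\medskip
We first combine the Lemma with the hypothesis. Let $\eta\in\Ker D_0$ and
$X:=\operatorname{grad}\eta$. The local functions
$b:=\eta+X\log\|e\|^2_{h_0}$ are holomorphic, because
$\partial_{\bar\beta}b=\eta_{\bar\beta}-\sum_\alpha X^\alpha
g_{\alpha\bar\beta}=0$. They define a lift $\xi$ of $X$ with
$\theta_{h_0}=\eta$. By (ii), $\xi$ is the sum of a lift $\xi_0$ of an element
of $\mathfrak z$ and of commutators of lifts. Commutators are traceless, so
$\mu_m(\xi)=\mu_m(\xi_0)$ for all $m$. By (2.3), this number is the same for
all $m=m(k)$ with $k\geq k_0$, and therefore equals its limit $\mu_\infty(\xi)$.
For these $m$, and for every $h=h_0\exp(-\varphi)$ with $\omega=c_1(L;h)>0$,
the formulas (3.1) and (3.3) give
$$
\int_M(\eta+X\varphi+qX)\{K(q,h)-C_q\}\,\omega^n\;=\;0 .
\leqno{(4.1)}
$$
This is an exact equality at each level, so $\varphi$ may depend on $q$.

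\medskip
Now put $\omega(\ell):=c_1(L;h(\ell))$ and $E_\ell:=K(q,h(\ell))-C_q$. For any
choice of $\varphi_1,\dots,\varphi_\ell$, the form $\omega(\ell)$ is a
polynomial in $q$ with constant term $\omega_0$. Hence the uniformity in (2.4)
and Taylor's formula show that $K(q,h(\ell))$ has an asymptotic expansion in
powers of $q$, with coefficients in $C^\infty(M,\mathbb R)$. So does $C_q$, the
mean value of $K(q,h_0)$. Since $a_1(\omega_0)$ is constant, $E_0=O(q^2)$.

Let $\ell\geq1$, and suppose that $\varphi_1,\dots,\varphi_{\ell-1}$ have been
chosen with $E_{\ell-1}=O(q^{\ell+1})$. Then, for some
$u\in C^\infty(M,\mathbb R)$,
$$
E_{\ell-1}\;=\;q^{\ell+1}u+O(q^{\ell+2}).
$$
Apply (4.1) to $h=h(\ell-1)$, for which $\varphi=O(q)$ and
$\omega=\omega_0+O(q)$. Dividing by $q^{\ell+1}$ and letting $m=m(k)\to\infty$,
we obtain
$$
\int_M\eta\,u\,\omega_0^{\,n}\;=\;0\qquad\text{for all $\eta\in\Ker D_0$.}
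$$
By (i), there is a unique $\varphi_\ell\in(\Ker D_0)^\perp$ with
$D_0\varphi_\ell=2u$.

Passing from $\omega(\ell-1)$ to $\omega(\ell)$ changes each $a_i$ by
$O(q^\ell)$. Since both metrics are $\omega_0+O(q)$, it changes $a_1=s/2$ by
$-q^\ell D_0\varphi_\ell/2+O(q^{\ell+1})$. So (2.4), with $r=\ell+1$, gives
$$
E_\ell\;=\;E_{\ell-1}-\tfrac12\,q^{\ell+1}D_0\varphi_\ell+O(q^{\ell+2})
\;=\;O(q^{\ell+2}).
$$
This completes the induction.
\qed

\section{Concluding remarks}

In \cite{M1} the corrections are taken invariant under a maximal compact
subgroup of $G$. Ours are invariant under all holomorphic isometries of
$\omega_0$, although this was not used. Indeed, if
$\varphi_1,\dots,\varphi_{\ell-1}$ are invariant, then so is $u$, because the
$a_i$ are universal; and then so is $\varphi_\ell$, by its uniqueness.

\smallskip
The Lemma also shows that (2.3) is necessary in Theorem C. Suppose that
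$\|E_n\|_{C^0(M)}\leq Aq^{n+2}$ along a sequence (2.2), for some choice of
$\varphi_1,\dots,\varphi_n$. Let $\xi$ be the lift of $X\in\mathfrak z$ with
$\mu_\infty(\xi)=0$. Integrating by parts the term of (3.3) that contains $X$,
we see that $\mu_m(\xi)=O(q^{n+2})$ along the sequence. The polynomial
$\tr_m\xi$ then tends to zero along the sequence, and so vanishes identically.
Thus $\rho_m(X)=\xi$ for all $m\geq m_*$.

\smallskip
We finally compare the proof with earlier work. The idea of pairing the error
with holomorphy potentials, and of using that $\rho_m$ is traceless, is
Mabuchi's. In \cite{M1} it is carried out on invariant metrics. One
diagonalizes the action of $Z$, replaces the potentials by those of a
Fubini--Study metric, estimates the differences, and removes the remaining term
by Theorem B, proved there by equivariant Riemann--Roch. Here (4.1) takes the
place of all these steps, and the normalization that Theorem B supplied comes
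from letting $m\to\infty$ in (3.4). Extensions to extremal metrics are given in
\cite{M2}, \cite{Ha}, \cite{ST} and \cite{Se}; they solve a modified equation
with an additional vector field or system of weights. Ioos \cite{Io} uses traces
of lifted vector fields to construct approximate solutions of the analogous
modified equation for K\"ahler--Ricci solitons.

Formula (3.4) is not claimed as new. After integration by parts, it is the trace
of Tuynman's relation \cite{Tu}, and it is closely related to Donaldson's
variation formula \cite{D2}, Lemma 2. For its expansion in powers of $q$, see
Eum \cite{Eu}. That the obstruction is a Lie algebra character is due to Futaki
\cite{Fu}, and Hashimoto \cite{Ha} combines this with (ii) when $Z$ is trivial.
Our proofs of Theorems A and B follow the weight-polynomial viewpoint of
\cite{Fu} and \cite{DZ}. The contribution of this note is the direct passage
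from (3.4) to Theorem C.

\begin{thebibliography}{99}

\bibitem{BHJ} S. Boucksom, T. Hisamoto and M. Jonsson: {\it Uniform
K-stability, Duistermaat--Heckman measures and singularities of pairs}, Ann.
Inst. Fourier {\bf 67} (2017), 743--841.

\bibitem{DLM} X. Dai, K. Liu and X. Ma: {\it On the asymptotic expansion of
Bergman kernel}, J. Differential Geom. {\bf 72} (2006), 1--41.

\bibitem{DZ} A. Della Vedova and F. Zuddas: {\it Scalar curvature and asymptotic
Chow stability of projective bundles and blowups}, Trans. Amer. Math. Soc.
{\bf 364} (2012), 6495--6511.

\bibitem{D1} S. K. Donaldson: {\it Scalar curvature and projective embeddings,
I}, J. Differential Geom. {\bf 59} (2001), 479--522.

\bibitem{D2} S. K. Donaldson: {\it Scalar curvature and projective embeddings,
II}, Q. J. Math. {\bf 56} (2005), 345--356.

\bibitem{Eu} K. Eum: {\it Partition functions of determinantal point processes
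on polarized K\"ahler manifolds}, arXiv:2503.01524.

\bibitem{Fj} A. Fujiki: {\it On automorphism groups of compact K\"ahler
manifolds}, Invent. Math. {\bf 44} (1978), 225--258.

\bibitem{Fu} A. Futaki: {\it Asymptotic Chow semi-stability and integral
invariants}, Internat. J. Math. {\bf 15} (2004), 967--979.

\bibitem{Ha} Y. Hashimoto: {\it Quantisation of extremal K\"ahler metrics},
arXiv:1508.02643.

\bibitem{Io} L. Ioos: {\it Balanced metrics for K\"ahler--Ricci solitons and
quantized Futaki invariants}, arXiv:2101.10974.

\bibitem{Ko} S. Kobayashi: Transformation groups in differential geometry,
Springer, 1972.

\bibitem{Li} A. Lichnerowicz: {\it Isom\'etries et transformations analytiques
d'une vari\'et\'e k\"ahl\'erienne compacte}, Bull. Soc. Math. France {\bf 87}
(1959), 427--437.

\bibitem{Lu} Z. Lu: {\it On the lower order terms of the asymptotic expansion of
Tian--Yau--Zelditch}, Amer. J. Math. {\bf 122} (2000), 235--273.

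\bibitem{M1} T. Mabuchi: {\it An obstruction to asymptotic semistability and
approximate critical metrics}, Osaka J. Math. {\bf 41} (2004), 463--472.

\bibitem{M2} T. Mabuchi: {\it Stability of extremal K\"ahler manifolds}, Osaka
J. Math. {\bf 41} (2004), 563--582.

\bibitem{Mu} D. Mumford: {\it Stability of projective varieties}, Enseign. Math.
{\bf 23} (1977), 39--110.

\bibitem{ST} Y. Sano and C. Tipler: {\it A moment map picture of relative
balanced metrics on extremal K\"ahler manifolds}, arXiv:1703.09458.

\bibitem{Se} R. Seyyedali: {\it Relative Chow stability and extremal metrics},
arXiv:1610.07555.

\bibitem{Sz} G. Sz\'ekelyhidi: An introduction to extremal K\"ahler metrics,
Grad. Stud. Math. {\bf 152}, Amer. Math. Soc., 2014.

\bibitem{Tu} G. M. Tuynman: {\it Quantization: towards a comparison between
methods}, J. Math. Phys. {\bf 28} (1987), 2829--2840.

\bibitem{Ze} S. Zelditch: {\it Szeg\H{o} kernels and a theorem of Tian},
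Internat. Math. Res. Notices (1998), 317--331.

\bibitem{Zh} S. Zhang: {\it Heights and reductions of semi-stable varieties},
Compositio Math. {\bf 104} (1996), 77--105.

\end{thebibliography}

\end{document}
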